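\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\numberwithin{equation}{section}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{coro}{\bf Corollary}[section]
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{prop}{\bf Proposition}[section]

\title[Density patches for Euler alignment]{The density patch problem for the fractional Euler alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
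We solve the density patch problem for the fractional Euler alignment system of order $\alpha\in(1,2)$ in $\R^d$, $d\ge2$. The initial density is bounded away from vacuum and has a nonvanishing jump, of any size, across $C^{1,\gamma}$ hypersurfaces. The initial velocity need only belong to Lebesgue spaces. There is a unique local solution, and it is global if the velocity is small in a low Lebesgue norm. The interface stays $C^{1,\eps}$, the normal derivative of the velocity vanishes on it, and the ratio of the densities across it is conserved. Some structure of the density is necessary: we give bounded densities, arbitrarily close to a constant, for which smooth and arbitrarily small velocities generate no Lipschitz solution at all.
\end{abstract}

\maketitle

{\it MS Classifications: } 35Q35, 35R11, 35R05, 35B65, 76N10.

\section{Introduction}

Large groups of animals often consist of dense cores that are separated from their surroundings by sharp edges. It is natural to ask whether the continuum models of collective motion can transport such edges.

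We study this question for the hydrodynamic form of the Cucker--Smale model \cite{CS}. In that model each agent adjusts its velocity to those of the others, with a weight depending on their distance. For the strongly singular weight $|x|^{-d-\alpha}$, the monokinetic closure of the mean-field equation is the \emph{fractional Euler alignment system}
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\rho_t+\div(\rho u)=0,\\[6pt]
\displaystyle(\rho u)_t+\div(\rho u\otimes u)=\pv\int_{\R^d}\frac{u(t,y)-u(t,x)}{|x-y|^{d+\alpha}}\,\rho(t,x)\rho(t,y)\diff y,
\end{array}
\right.
\end{equation}
for a density $\rho$ and a velocity $u$. Throughout, $d\ge2$ and $\alpha\in(1,2)$.
\medbreak
Let us recall what is known. In one dimension, smooth periodic data without vacuum give global smooth solutions, by the work of Do, Kiselev, Ryzhik and Tan \cite{DKRT} and of Shvydkoy and Tadmor \cite{ST}. Leslie \cite{Les} built one-dimensional solutions of lower regularity, whose densities are H\"older continuous at positive times. The large data theory has been extended to unidirectional flows \cite{LS,LMTX,TX}. For general flows in higher dimension, global solutions were obtained by Shvydkoy \cite{Shv} near smooth aligned flocks, and by Danchin, Mucha, Peszek and Wr\'oblewski \cite{DMPW} near constant states. The latter paper assumes that $\rho_0-1$ is small in $\dot B^1_{d,1}$ and has one more derivative in that space. Its authors ask whether the extra regularity can be avoided, and point to the work of Hoff and of Danchin and Mucha on viscous fluids. As far as we know, all well-posedness results for \eqref{sys} with $d\ge2$ require a continuous density.

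For the Navier--Stokes equations, discontinuous densities are allowed in the theories of Hoff \cite{Hoff95,Hoff02} and of Danchin and Mucha \cite{DM12,DM19}. The persistence of a smooth interface is the density patch problem of P.-L.~Lions \cite{Lions}. We refer to \cite{PZ,Zodji} for density-dependent viscosities, and to \cite{LMX} for a fractional viscosity with constant coefficient.

In \eqref{sys} the density enters the kernel of the dissipation. If $\rho$ jumps across a hyperplane, then an affine velocity with a nonzero normal derivative feels a force of size $\dist^{1-\alpha}$ near that hyperplane. This has the same scaling as the main term, so the jump is not a lower order perturbation of $(-\Delta)^{\alpha/2}$.
\medbreak
We call $\rho_0$ a \emph{$C^\gamma$ patch density}, with $0<\gamma<1$, if there are a closed set $\Gamma_0$ (the interface, possibly empty) and constants $\Lambda\ge1$ and $r_0>0$ with the following properties.
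\begin{enumerate}[label=(P\arabic*)]
\item We have $\Lambda^{-1}\le\rho_0\le\Lambda$, and $\|\rho_0\|_{C^\gamma(B)}\le\Lambda$ for every ball $B$ disjoint from $\Gamma_0$.
\item Each point of $\Gamma_0$ is the origin of an orthonormal frame in which $\Gamma_0\cap B_{r_0}=\{x_d=\psi(x')\}\cap B_{r_0}$, with $\nabla\psi(0)=0$ and $\|\nabla\psi\|_{C^\gamma(\R^{d-1})}\le\Lambda$. On each side of this graph in $B_{r_0}$, the $C^\gamma$ norm of $\rho_0$ is at most $\Lambda$.
\item The one-sided traces satisfy $|\rho_0^+-\rho_0^-|\ge\Lambda^{-1}$ on $\Gamma_0$.
\end{enumerate}
The basic example is $\rho_0=\rho_+1_\Omega+\rho_-1_{\R^d\setminus\Omega}$, with $\Omega$ a bounded $C^{1,\gamma}$ domain and arbitrary $\rho_\pm>0$.

A \emph{Lipschitz solution} on $[0,T]$ is a distributional solution of the Cauchy problem for \eqref{sys} such that
$$
\rho\in L^\infty((0,T)\times\R^d),\qquad u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^{\alpha/2}),\qquad\nabla u\in L^1(0,T;L^\infty).
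$$
The alignment force is tested in the usual symmetric way, see \eqref{form}. We denote the flow of $u$ by $X$. Our main result is the following.

\begin{theo}\label{main-intro}
Let $\rho_0$ be a $C^\gamma$ patch density and let $\frac d{\alpha-1}<q\le\infty$. There exists $\eps>0$ such that the following holds for all $u_0\in L^2\cap L^q$.
\begin{enumerate}[label=(\roman*)]
\item System \eqref{sys} has a unique Lipschitz solution on some interval $[0,T]$, with $T>0$ depending only on $\rho_0$, $q$ and $\|u_0\|_{L^2\cap L^q}$. It satisfies $\nabla u\in L^1(0,T;C^\eps(\R^d))$. Uniformly in time, $\rho(t)$ is a $C^\eps$ patch density with interface $\Gamma_t=X(t,\Gamma_0)$.
\item If $\nu$ is the normal to $\Gamma_t$, then for all $t\in(0,T]$,
\begin{equation}\label{interface}
\partial_\nu u(t)=0\ \hbox{ on }\Gamma_t\andf\frac{\rho^+}{\rho^-}(t,X(t,a))=\frac{\rho_0^+}{\rho_0^-}(a)\ \hbox{ for }a\in\Gamma_0.
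\end{equation}
\item For all $p\in[1,\frac d\alpha)$ and $R>0$ there is $\eta=\eta(\rho_0,p,q,R)>0$ such that, if
\begin{equation}\label{small}
\|u_0\|_{L^q}\le R\andf\|u_0\|_{L^p}\le\eta,
\end{equation}
then the solution is global, $\nabla u\in L^1(\R_+;C^\eps)$, and the bounds on the patch are uniform on $\R_+$.
\end{enumerate}
\end{theo}

The density is not assumed to be close to a constant, or to have a limit at infinity. The velocity has no derivative. The threshold for $q$ is the critical one for the scaling
$$
\rho(t,x)\mapsto\rho(\lambda^\alpha t,\lambda x),\qquad u(t,x)\mapsto\lambda^{\alpha-1}u(\lambda^\alpha t,\lambda x).
$$
By interpolation, \eqref{small} holds for all velocities in a given bounded subset of $L^1\cap L^\infty$ that have small enough kinetic energy. Large oscillations are therefore allowed, as in \cite{Hoff95}.

The identities \eqref{interface} are not imposed. They come from the equation, and they show that the patch behaves differently from its Navier--Stokes counterpart. In \cite{Hoff02} the gradient of the velocity jumps across the interface, and the jump of the density decays exponentially. Here the gradient is continuous, all components of the normal derivative vanish, and the jump persists forever.

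\begin{coro}\label{coro1}
In Theorem \ref{main-intro}, the quantities $\rho^\pm(t,X(t,a))J(t,a)$ are independent of time, where $J$ is the surface Jacobian of $X(t):\Gamma_0\to\Gamma_t$. Under \eqref{small} we have $\|u(t)\|_{L^\infty}\le Ct^{-d/(\alpha p)}$. Moreover $\rho(t)$ converges in $L^1_{loc}$, as $t\to\infty$, to a $C^\eps$ patch density with the same jump ratios as $\rho_0$.
\end{coro}

One may hope to drop all structure and assume only that $\rho_0$ is close to a constant in $L^\infty$. Our second result shows that this is impossible in the class of Lipschitz solutions.

\begin{theo}\label{ill}
There exists $\delta_0=\delta_0(d,\alpha)>0$ with the following property. Let $0<\delta\le\delta_0$, let $\zeta\in C_c^\infty(\R^d;[0,1])$ equal $1$ near the origin, and set
$$
\rho_0(x)=1+\delta\,\zeta(x)\frac{x_1x_2}{|x|^2}\cdotp
$$
Let $u_0\in C_c^\infty$ be such that $\nabla u_0^1(0)$ is a nonzero multiple of $(1,1,0,\dots,0)$. Then \eqref{sys} has no Lipschitz solution on $[0,T]$, for any $T>0$.
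\end{theo}

The heart of the paper is a $C^{1,\eps}$ estimate for nonlocal parabolic equations with a kernel of the form $m(x)m(y)|x-y|^{-d-\alpha}$, where $m$ jumps. The closest result we know is that of Fall and Ros-Oton \cite{FR} on the regional fractional Laplacian. It corresponds to the stationary case with $m=0$ on one side, and there too the solutions satisfy a classical Neumann condition. Kriventsov \cite{Kri} studied transmission between a local and a nonlocal operator by means of homogeneous solutions. We deduce our estimate from a Liouville theorem, following the blow-up method of Simon \cite{Sim} and Serra \cite{Ser}. The Liouville theorem rests on a two-point comparison showing that solutions are monotone. The use of Lagrangian coordinates for rough densities follows \cite{DM12}.

Two limitations should be stated. We do not settle whether solutions with large velocity are global. Also, our exponent $\eps$ is not uniform as the jump tends to zero, which is why (P3) is assumed.
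\medbreak
Section \ref{prel} collects notation and basic linear estimates. In Section \ref{res} we pass to Lagrangian coordinates, restate the main result and outline its proof, which occupies Section \ref{prof}. Theorem \ref{ill} is proved in Section \ref{sec-ill}. The appendix contains the proofs of Corollary \ref{coro1} and of the standard auxiliary statements.

\section{Preliminaries}\label{prel}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and $\|f\|_{C^\eps}=\|f\|_\infty+[f]_{C^\eps}$. We set $k(h)=|h|^{-d-\alpha}$ and
$$
[f]_\Omega^2=\iint_{\Omega\times\Omega}|f(a)-f(b)|^2k(a-b)\diff a\diff b,\qquad[f]=[f]_{\R^d}.
$$
In inequalities between kernels, $k$ stands for $k(a-b)$. We put $I_r=(-r^\alpha,0]$ and $Q_r=I_r\times B_r$. Constants $C$ may change from line to line.

\subsection*{Nonlocal parabolic equations}
For a measurable kernel $K(t,a,b)$, symmetric in $(a,b)$ and with $|K|\le Ck$, define
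\begin{equation}\label{form}
\langle A_Kf,\varphi\rangle=\frac12\iint(f(a)-f(b))(\varphi(a)-\varphi(b))K(t,a,b)\diff a\diff b.
\end{equation}
The right-hand side of the momentum equation in \eqref{sys} means $-A_Ku$, with $K=\rho(a)\rho(b)k$. A pair $(m,K)$, where $m=m(a)$, is \emph{$\Lambda$-elliptic} if $\Lambda^{-1}\le m\le\Lambda$ and $\Lambda^{-1}k\le K\le\Lambda k$. We consider the scalar equation
\begin{equation}\label{lin}
m\,\partial_tV+A_KV=F
\end{equation}
in the sense of distributions. Solutions are always defined for all $a\in\R^d$ and belong to $\cC_tL^2_{loc}\cap L^2_tH^{\alpha/2}_{loc}$. Their integral $\int|V|(1+|a|)^{-d-\alpha}\diff a$ is locally bounded in time.

\begin{prop}\label{cauchy}
Let $(m,K)$ be $\Lambda$-elliptic, $F=0$ and $V_0\in L^2$. Then \eqref{lin} has a unique solution in $\cC([0,T];L^2)\cap L^2(0,T;H^{\alpha/2})$ with $V(0)=V_0$. It satisfies
$$
\|V(t)\|_\infty\le C(d,\alpha,\Lambda)\,t^{-\frac d{\alpha p}}\|V_0\|_p,\qquad1\le p\le\infty.
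$$
\end{prop}

We measure solutions and sources at scale $r$ by
\begin{align*}
N_r(V)&=\sup_{t\in I_r}\Bigl(\frac1{|B_r|}\int_{B_r}|V(t)|^2\Bigr)^{1/2},\\
N_r^*(F)&=r^{\frac{\alpha-d}2}\sup\bigl\{|\langle F(t),\varphi\rangle|:\ t\in I_r,\ \varphi\in C_c^\infty(B_r),\ [\varphi]\le1\bigr\}.
\end{align*}
If the time interval of definition is shorter than $I_r$, the suprema are restricted to it. The rescaled function $V(r^\alpha t,ra)$ solves \eqref{lin} with the coefficients $m(ra)$ and $r^{d+\alpha}K(r^\alpha t,ra,rb)$ and the source $r^\alpha F(r^\alpha t,ra)$. This rescaling turns $N_{rR}$ and $N^*_{rR}$ into $N_R$ and $N_R^*$.

\begin{lem}\label{cacc}
Let $V$ solve \eqref{lin} in $Q_2$, with $(m,K)$ $\Lambda$-elliptic, and set $\mathcal T(t)=\int_{|b|>2}|V(t,b)|k(b)\diff b$. For $\chi\in C_c^\infty(B_{7/4})$ we have
\begin{equation}\label{locen}
\frac d{dt}\int m\chi^2V^2+c[\chi V]^2\le C\Bigl(\int_{B_2}V^2+\mathcal T^2+N_2^*(F)^2\Bigr).
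\end{equation}
If $M=\|V\|_{L^2(Q_2)}+\|\mathcal T\|_{L^2(I_2)}+N_2^*(F)$, then for $|h|\le\frac18$ and $0\le\tau\le\frac18$,
\begin{align}
N_1(V)+\bigl\|[V]_{B_1}\bigr\|_{L^2(I_1)}&\le CM,\label{cacc1}\\
\|V(\cdot-\tau,\cdot+h)-V\|_{L^2(Q_1)}&\le C(|h|^\alpha+\tau)^{1/2}M.\label{cacc2}
\end{align}
\end{lem}

We shall often subtract affine functions $\ell$ from solutions. Let $0\le\eps<\alpha-1$, and suppose that $|K|\le\omega\,(r+|a|+|b|)^\eps k$ for $t\in I_r$. Then
\begin{equation}\label{affine}
N_r^*(A_K\ell)\le C\omega\,|\nabla\ell|\,r^{1+\eps}.
\end{equation}
Indeed, we may assume that $r=1$. The Cauchy--Schwarz inequality handles the pairs in $B_2\times B_2$, because $\alpha<2$. The other pairs contribute at most $C\omega|\nabla\ell|\,\|\varphi\|_1\int_{|b|>2}|b|^{1+\eps}k(b)\diff b$, and $\|\varphi\|_1\le C[\varphi]$.

\subsection*{The two-phase operator}
Given $m_\pm>0$, let
\begin{equation}\label{frozen}
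m_0(a)=m_\pm\ \hbox{ for }\pm a_d>0,\qquad K_0=m_0(a)m_0(b)k,\qquad\kappa=m_+/m_-.
\end{equation}
A vector $h$ is called \emph{tangential} if $h_d=0$. When $\kappa=1$, all vectors are called tangential. An affine function is \emph{admissible} if its gradient is tangential. By symmetry, admissible functions satisfy $A_{K_0}\ell=0$.

For $1\le s<\alpha$, put
\begin{gather*}
P(s)=\pv\int_0^\infty\frac{z^s-1}{|z-1|^{1+\alpha}}\diff z,\qquad Q(s)=\int_0^\infty\frac{z^s}{(1+z)^{1+\alpha}}\diff z,\\
D_\kappa(s)=\Bigl(\kappa P(s)-\frac1\alpha\Bigr)\Bigl(\frac{P(s)}\kappa-\frac1\alpha\Bigr)-Q(s)^2.
\end{gather*}
Since $P(1)=\frac1{\alpha-1}$ and $Q(1)=P(1)-\frac1\alpha$, we have
\begin{equation}\label{D1}
D_\kappa(1)=-\frac{\kappa+\kappa^{-1}-2}{\alpha(\alpha-1)}<0\quad\hbox{if }\kappa\ne1.
\end{equation}
For $\kappa\neq1$ let $\beta(\kappa)$ be the smallest zero of $D_\kappa$ in $(1,\alpha)$, and let $\beta(\kappa)=\alpha$ if there is none. We also set $\beta(1)=\alpha$. Note that $\beta(\kappa)=\beta(1/\kappa)$. By \eqref{D1} and continuity, for every compact set $\cR\subset(0,\infty)\setminus\{1\}$,
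$$
\beta_\cR:=\inf_{\kappa\in\cR\cup\{1\}}\beta(\kappa)\in(1,\alpha].
$$

\section{Lagrangian system and restatement of the main result}\label{res}

Set $U(t,a)=u(t,X(t,a))$. Since mass is carried by the flow, the unknown density disappears and \eqref{sys} becomes
\begin{equation}\label{lag}
\left\{
\begin{array}{l}
\rho_0\,\partial_tU+A_{K_X}U=0,\qquad U(0)=u_0,\\[4pt]
X(t,a)=a+\displaystyle\int_0^tU(s,a)\diff s,
\end{array}
\right.
\end{equation}
where
$$
K_X(t,a,b)=\rho_0(a)\rho_0(b)\,k\bigl(X(t,a)-X(t,b)\bigr).
$$
The first equation acts on each component of $U$ separately.

\begin{lem}\label{equiv}
Let $\rho_0$ and $1/\rho_0$ be bounded and positive. The relations $u(t)\circ X(t)=U(t)$ and $\rho(t)\circ X(t)=\rho_0/\det\nabla X(t)$ identify the Lipschitz solutions of \eqref{sys} with those solutions of \eqref{lag} for which the maps $X(t)$ are uniformly bi-Lipschitz and
$$
U\in\cC([0,T];L^2)\cap L^2(0,T;H^{\alpha/2}),\qquad\nabla U\in L^1(0,T;L^\infty).
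$$
\end{lem}

Now let $\rho_0$ and $q$ be as in Theorem \ref{main-intro}. By (P1) and (P3), the ratios $\rho_0^\pm/\rho_0^\mp$ lie in a compact set $\cR\subset(0,\infty)\setminus\{1\}$. We fix $\eps$, and then $q_1\in(2,q)$, such that
\begin{equation}\label{eps}
0<\eps\le\gamma,\qquad1+\eps<\beta_\cR,\qquad\vartheta:=1-\frac1\alpha-\frac d{\alpha q_1}>\frac\eps\alpha\cdotp
\end{equation}
This is possible because $q>d/(\alpha-1)>2$. We work with flows that satisfy, for all $s,t\in[0,T]$,
\begin{equation}\label{H}
\|\nabla X(t)-\mathrm{Id}\|_{C^\eps}\le\tfrac12\andf\|\nabla X(t)-\nabla X(s)\|_\infty\le|t-s|^{\eps/\alpha}.
\end{equation}
Matrices carry the operator norm, so each $X(t)$ is a diffeomorphism. By the implicit function theorem, $(\rho_0/\det\nabla X(t))\circ X(t)^{-1}$ is a $C^\eps$ patch density with interface $X(t,\Gamma_0)$, and its constants depend only on those of $\rho_0$. It has the same jump ratios as $\rho_0$, because $\det\nabla X(t)$ is continuous. Theorem \ref{main-intro} is therefore a consequence of the next statement.

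\begin{theo}\label{main}
For $u_0\in L^2\cap L^q$, System \eqref{lag} has a solution satisfying \eqref{H} on an interval $[0,T]$ whose length depends only on $\rho_0$, $q$ and $\|u_0\|_{q_1}$. It is unique in the class of Lemma \ref{equiv}. We have $\nabla U\in L^1(0,T;C^\eps)$, and the normal derivative of $U(t)\circ X(t)^{-1}$ vanishes on $X(t,\Gamma_0)$ for $t>0$. Under \eqref{small}, with $\eta$ small enough, one may take $T=\infty$.
\end{theo}

The main work lies in the following linear estimate.

\begin{lem}\label{cruc}
Let $X$ be any family of maps satisfying \eqref{H}, and let $U$ solve $\rho_0\partial_tU+A_{K_X}U=0$ with $U(0)\in L^2$. For $t\in(0,T]$ and $\tau=\min(t/2,1)$, we have
$$
\tau^{\frac1\alpha}\|\nabla U(t)\|_\infty+\tau^{\frac{1+\eps}\alpha}[\nabla U(t)]_{C^\eps}\le C\sup_{t-\tau\le s\le t}\|U(s)\|_\infty,
$$
with $C$ independent of $X$ and $T$. The normal derivative of $U(t)\circ X(t)^{-1}$ vanishes on $X(t,\Gamma_0)$.
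\end{lem}

The proof of Theorem \ref{main} has seven steps.
\begin{enumerate}
\item In one dimension, slowly growing stationary solutions of the two-phase equation are constant.
\item In any dimension, slowly growing ancient solutions are admissible affine functions.
\item A blow-up argument gives a pointwise expansion for equations with variable coefficients.
\item We flatten the interface and deduce Lemma \ref{cruc}.
\item We set up an iteration which preserves \eqref{H}.
\item The iteration converges in the energy space.
\item The same energy estimate gives uniqueness.
\end{enumerate}

\section{Proof of the main result}\label{prof}

\subsection*{Step 1: A Liouville theorem on the line}
In this step only, the space variable is $z\in\R$ and $k(z)=|z|^{-1-\alpha}$. The weight $m=m_0$ is given by \eqref{frozen}, with $\kappa\ne1$, and $\beta=\beta(\kappa)$. For compactly supported $\varphi$ we write
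$$
\cE(f,\varphi)=\lim_{R\to\infty}\frac12\iint_{[-R,R]^2}(f(z)-f(y))(\varphi(z)-\varphi(y))\,k(z-y)m(z)m(y)\diff z\diff y.
$$
We first construct an increasing function with superlinear growth to serve as a barrier.

\begin{lem}\label{barrier}
There are $c_\pm>0$ and a bounded nondecreasing function $g$ such that the function $h(z)=\pm c_\pm|z|^\beta$, $\pm z\geq0$, satisfies
\begin{equation}\label{heq}
\cE(h,\varphi)=\int g\varphi\,m\diff z
\end{equation}
for all compactly supported $\varphi\in H^{\alpha/2}$. If $\beta=\alpha$, then $mh$ is odd.
\end{lem}

\begin{proof}
By reflection we may assume that $\kappa>1$. For $z\ne0$ let
$$
g(z)=\lim_{R\to\infty}\pv\int_{-R}^R(h(z)-h(y))k(z-y)m(y)\diff y.
$$
Whenever it is defined, this function is homogeneous of degree $\beta-\alpha$.

Suppose that $\beta<\alpha$. Splitting the integral at $y=0$ gives
\begin{align*}
g(1)&=-m_-\bigl[(\kappa P(\beta)-\tfrac1\alpha)c_+-Q(\beta)c_-\bigr],\\
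g(-1)&=m_+\bigl[(\kappa^{-1}P(\beta)-\tfrac1\alpha)c_--Q(\beta)c_+\bigr].
\end{align*}
The inequality $z^\beta-1\ge\beta(z-1)$ shows that $P(\beta)\ge\beta P(1)>1/\alpha$. So $c_+=Q(\beta)$ and $c_-=\kappa P(\beta)-1/\alpha$ are positive. With this choice $g=0$, because $D_\kappa(\beta)=0$.

Suppose now that $\beta=\alpha$. Then $D_\kappa<0$ on $[1,\alpha)$. As $s\uparrow\alpha$, both $P(s)$ and $Q(s)$ tend to $+\infty$, while $P(s)-Q(s)$ tends to the convergent integral
$$
S=\pv\int_0^\infty\Bigl(\frac{z^\alpha-1}{|z-1|^{1+\alpha}}-\frac{z^\alpha}{(1+z)^{1+\alpha}}\Bigr)\diff z.
$$
It follows that
$$
0\ge\lim_{s\uparrow\alpha}\frac{D_\kappa(s)}{P(s)}=2S-\frac{\kappa+\kappa^{-1}}\alpha\cdotp
$$
Take $c_\pm=1/m_\pm$. Then $mh$ is odd, so the limit defining $g$ exists. We find $g=-S+\frac1{\alpha\kappa}$ for $z>0$ and $g=S-\frac\kappa\alpha$ for $z<0$. The last display says that $g$ is nondecreasing.

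In both cases \eqref{heq} holds for $\varphi\in C_c^\infty(\R\setminus\{0\})$. If $\varphi\in C_c^\infty(\R)$ and $\chi$ is a cut-off equal to $1$ near $0$, scaling gives $\cE(h,\varphi\chi(\cdot/r))=O(r^{\beta+1-\alpha})$, which tends to $0$ with $r$. Hence \eqref{heq} holds for all test functions, and we conclude by density.
\end{proof}

\begin{lem}\label{liou1}
Let $v\in H^{\alpha/2}_{loc}(\R)$ satisfy $|v(z)|\le C(1+|z|)^\mu$ with $1\le\mu<\beta$. If $\cE(v,\varphi)=0$ for all test functions $\varphi$, then $v$ is constant.
\end{lem}

\begin{proof}
As $\alpha>1$, the function $v$ is continuous. We show that $f=v+\delta h$ is nondecreasing for every $\delta>0$. Letting $\delta\to0$, and applying the same argument to $-v$, then proves the lemma.

For $z>0$, the equation says that $(-\Delta)^{\alpha/2}v(z)$ is a constant multiple of $\int_{y<0}(v(y)-v(z))k(z-y)\diff y$. This is $O(R^{\mu-\alpha})$ on $(R/2,2R)$ for $R\ge1$. We recall the interior estimate \cite[Corollary 2.5]{RS}: for $s<\alpha$,
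$$
\|w\|_{C^s(B_{1/2})}\le C\bigl(\|(1+|z|)^{-1-\alpha}w\|_{L^1(\R)}+\|w\|_{L^\infty(B_2)}+\|(-\Delta)^{\alpha/2}w\|_{L^\infty(B_2)}\bigr).
$$
After rescaling, it gives $|v'(z)|\le C|z|^{\mu-1}$ for large $z>0$, and likewise for large $z<0$. So $f$ is increasing near $\pm\infty$, and it tends to $\pm\infty$ there.

Assume that $f$ is not nondecreasing. Then $\sup_{x<y}(f(x)-f(y))$ is positive and is attained at a pair $x_0<y_0$. Put $M=f(x_0)$ and $N=f(y_0)$. Let $x_1$ be the last point of $[x_0,y_0]$ where $f=M$, and let $y_1$ be the first point after $x_1$ where $f=N$. Then $f\le M$ on $(-\infty,y_1]$ and $f\ge N$ on $[x_1,\infty)$. The compact sets
$$
Z_+=\{z\le y_1:f(z)=M\},\qquad Z_-=\{z\ge x_1:f(z)=N\}
$$
are contained in $(-\infty,x_1]$ and $[y_1,\infty)$, respectively.

Fix $0<\tau<(y_1-x_1)/3$ and let $k_\tau=\min(k,\tau^{-1-\alpha})$. The function
$$
G(z)=\lim_{R\to\infty}\int_{-R}^R(f(z)-f(y))k_\tau(z-y)m(y)\diff y
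$$
is continuous. We use the test functions
$$
\varphi_+=(f-M+\eta)^+1_{\{z<y_1\}},\qquad\varphi_-=(N+\eta-f)^+1_{\{z>x_1\}}.
$$
As $\eta\to0$ their supports shrink to $Z_+$ and $Z_-$, and for small $\eta$ they belong to $H^{\alpha/2}$. Write $k=k_\tau+(k-k_\tau)$ in $\cE(f,\varphi_\pm)$. The second kernel only connects points at distance less than $\tau$. Within that distance of its support, $\varphi_+$ is a nondecreasing function of $f$, and $\varphi_-$ is a nonincreasing one. Together with \eqref{heq}, this yields
$$
\int G\varphi_+m\le\delta\int g\varphi_+m\andf\int G\varphi_-m\ge\delta\int g\varphi_-m.
$$
The function $g$ is nondecreasing, and the support of $\varphi_+$ lies to the left of that of $\varphi_-$. Divide by $\int\varphi_\pm m$ and let $\eta\to0$. We obtain $x\in Z_+$ and $y\in Z_-$ such that $G(x)\le G(y)$.

The pair $x<y$ is again maximizing, so $f\le M$ on $(-\infty,y]$ and $f\ge N$ on $[x,\infty)$. Now $G(x)-G(y)$ is the integral, against $m(z)\diff z$, of
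$$
(M-f(z))k_\tau(x-z)+(f(z)-N)k_\tau(y-z).
$$
Both terms are nonnegative on $[x,y]$. For $z>y$ we have $k_\tau(y-z)\ge k_\tau(x-z)$, so the sum is at least $(M-N)k_\tau(x-z)>0$. For $z<x$ it is at least $(M-N)k_\tau(y-z)>0$, in the same way. Hence $G(x)>G(y)$, a contradiction.
\end{proof}

\subsection*{Step 2: Ancient solutions}

\begin{prop}\label{liou}
Let $V$ solve $m_0\partial_tV+A_{K_0}V=0$ in $(-\infty,0]\times\R^d$. If $N_R(V)\le CR^\mu$ for all $R\ge1$, with $\mu<\beta(\kappa)$, then $V$ is a time-independent admissible affine function.
\end{prop}

\begin{proof}
If $\mu<-d/2$, then $V=0$. By induction, it is enough to prove the result for $\mu$ assuming that it holds for $\mu-\alpha/2$.

Fix a tangential $h$ and $\tau\ge0$. The function $W=V(\cdot-\tau,\cdot+h)-V$ solves the same equation. Since $\mu<\alpha$, the tails of $V$ are summable over dyadic annuli, and \eqref{cacc2} at scale $R$ gives
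$$
\Bigl(\frac1{|Q_R|}\iint_{Q_R}W^2\Bigr)^{1/2}\le C_{h,\tau}R^{\mu-\alpha/2},\qquad R\ge1.
$$
Restricting the time interval from $I_{2^jR}$ to $I_{2R}$ costs a factor $C2^{j\alpha/2}$ in this average. The quadratic mean over $I_{2R}$ of the tail $R^\alpha\int_{|b|>2R}|W|k(b)\diff b$ is therefore at most
$$
C\sum_{j\ge1}2^{-j\alpha}\,2^{j\alpha/2}\,(2^jR)^{\mu-\alpha/2}\le CR^{\mu-\alpha/2}.
$$
By \eqref{cacc1} we get $N_R(W)\le CR^{\mu-\alpha/2}$. The induction hypothesis shows that $W$ is affine and independent of time. As $\mu-\alpha/2<1$, it is a constant.

This constant is continuous and additive in $(h,\tau)$, hence linear. So $V=\xi\cdot a+ct+v(a_d)$ with $\xi$ tangential, and $v$ is constant if $\kappa=1$. Comparing the times $0$ and $-R^\alpha/2$ gives $|c|\le CR^{\mu-\alpha}$, whence $c=0$.

It remains to treat $v$ when $\kappa\ne1$. We have $A_{K_0}v=0$. Testing with product functions and integrating the kernel in the tangential variables, we see that $v$ solves the equation of Step 1. Estimate \eqref{cacc1} at scale $R$ and the embedding $H^{\alpha/2}(-1,1)\subset L^\infty$ give $|v(z)|\le C(1+|z|)^{\max(\mu,1)}$. By Lemma \ref{liou1}, $v$ is constant.
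\end{proof}

\subsection*{Step 3: A pointwise expansion}
The parameter $r_*$ below will be zero in this section, and positive in Section \ref{sec-ill}.

\begin{prop}\label{point}
Let $\cR\subset(0,\infty)\setminus\{1\}$ be compact, $1<1+\eps<\beta_\cR$ and $0\le r_*<1$. Let $m_0,K_0$ be as in \eqref{frozen}, with $m_\pm\in[\Lambda^{-1},\Lambda]$ and $\kappa\in\cR\cup\{1\}$. Let $(m,K)$ be $\Lambda$-elliptic, and assume that for $r_*\le r\le1$,
\begin{equation}\label{close}
|m-m_0|\le\Lambda r^\eps\ \hbox{ in }B_r,\qquad|K-K_0|\le\Lambda(r+|a|+|b|)^\eps k\ \hbox{ for }t\in I_r.
\end{equation}
Let $V$ be defined on $I_1\times\R^d$ and solve \eqref{lin} in $Q_1$. Set
$$
M=\sup_{R\ge1}\frac{N_R(V)}{R^{1+\eps}}+\sup_{r_*\le r\le1}\frac{N_r^*(F)}{r^{1+\eps}}\cdotp
$$
Then there is an admissible affine function $\ell$ such that
$$
|\ell(0)|+|\nabla\ell|\le CM\andf N_r(V-\ell)\le CMr^{1+\eps}\ \hbox{ for all }r\ge r_*.
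$$
Only radii $r>0$ are considered, and $C$ depends only on $d,\alpha,\eps,\Lambda$ and $\cR$.
\end{prop}

\begin{proof}
We may assume that $M\le1$. Let $e(r)$ be the minimum of $N_r(V-\ell)$ over the admissible $\ell$, and let $\ell_r$ be a minimizer. Comparing two consecutive scales gives
\begin{equation}\label{tele}
|(\ell_r-\ell_{2r})(0)|+r|\nabla(\ell_r-\ell_{2r})|\le C(e(r)+e(2r)).
\end{equation}
It suffices to prove that $e(r)\le Cr^{1+\eps}$ for $r\ge r_*$. Indeed, summing \eqref{tele} over dyadic scales then gives the result, with $\ell=\ell_{r_*}$ if $r_*>0$ and $\ell=\lim_{r\to0}\ell_r$ otherwise.

Suppose that this bound fails along a sequence of equations and solutions $V_n$. We may assume that either $\kappa_n=1$ for all $n$, or $\kappa_n\in\cR$ for all $n$. The function
$$
\Theta(s)=\sup_n\ \sup_{r\ge\max(s,r_{*,n})}r^{-1-\eps}e_n(r)
$$
is finite and nonincreasing, and it tends to infinity as $s\to0$. So we can choose $n_j$ and $r_j\to0$, with $r_j\ge r_{*,n_j}$, such that
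$$
e_{n_j}(r_j)\ge\tfrac12\Theta_jr_j^{1+\eps},\qquad\Theta_j:=\Theta(r_j)\to\infty.
$$
Let $\ell^j$ be the minimizer for $V_{n_j}$ at scale $r_j$, and define
$$
W_j(t,a)=\frac{(V_{n_j}-\ell^j)(r_j^\alpha t,r_ja)}{\Theta_jr_j^{1+\eps}}\cdotp
$$
Then $N_1(W_j-\ell)\ge\frac12$ for every admissible $\ell$. Summing \eqref{tele} gives $N_R(W_j)\le CR^{1+\eps}$ for $R\ge1$. It also gives, for each $s\in(0,1)$,
$$
|\nabla\ell^j|\le C\bigl(1+\Theta(s)+\Theta_js^\eps\bigr),
$$
where we summed separately over the scales larger and smaller than $s$. Hence $|\nabla\ell^j|=o(\Theta_j)$.

The function $W_j$ solves \eqref{lin} with the rescaled coefficients $(m_j,K_j)$ and a source $F_j$. Since $A_K\ell^j=A_{K-K_0}\ell^j$, estimates \eqref{affine} and \eqref{close} give, for fixed $R\ge1$ and large $j$,
$$
N_R^*(F_j)\le C\,\frac{1+|\nabla\ell^j|}{\Theta_j}\,R^{1+\eps}\longrightarrow0.
$$
Along a subsequence the constants $m_\pm$ converge, and the limit ratio belongs to $\cR\cup\{1\}$. By \eqref{close}, $m_j$ and $K_j/k$ converge locally uniformly to the corresponding $m_0$ and $K_0/k$.

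Lemma \ref{cacc} and the Riesz--Kolmogorov theorem provide a further subsequence along which $W_j\to W$, strongly in $L^2(Q_R)$ and weakly in $L^2(I_R;H^{\alpha/2}(B_R))$, for all $R$. The tails are uniformly small, because $1+\eps<\alpha$. So $W$ solves the two-phase equation, and $N_R(W)\le CR^{1+\eps}$. By Proposition \ref{liou}, $W=\ell$ is an admissible affine function.

Finally, we apply \eqref{cacc1} to $W_j-\ell$. Its norm in $L^2(Q_2)$ and its tail in $L^2(I_2)$ tend to zero. So does $N_2^*(F_j-A_{K_j}\ell)$, by \eqref{affine}. Hence $N_1(W_j-\ell)\to0$, which is a contradiction.
\end{proof}

\subsection*{Step 4: Proof of Lemma \ref{cruc}}
Fix the time $t_0$ at which the estimate is to be proved. We use $x=X(t_0,a)$ as the space variable, and put
$$
V(t)=U(t)\circ X(t_0)^{-1},\qquad Y(t)=X(t)\circ X(t_0)^{-1}.
$$
Then $V$ solves \eqref{lin} with $F=0$. The weight $m$ is the image of $\rho_0$ under $X(t_0)$, which is a $C^\eps$ patch density with interface $\Gamma=X(t_0,\Gamma_0)$. The kernel is $m(x)m(y)k(Y(t,x)-Y(t,y))$. By \eqref{H} it is uniformly elliptic, and it has the form
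\begin{equation}\label{kern}
m(x)m(y)k(x-y)\bigl(1+O(|t-t_0|^{\eps/\alpha})\bigr).
\end{equation}

Move $t_0$ to $0$ and rescale by the factor $c\tau^{1/\alpha}$. This does not increase the H\"older constants. Taking $c$ small, we make the radius in (P2) as large as needed below. We may also normalize so that $|V|\le1$ on $I_1\times\R^d$.

We claim that for each $x_0$ there is an affine function $\ell$ with $|\nabla\ell|\le C$ and
\begin{equation}\label{camp}
\frac1{|B_r|}\int_{B_r(x_0)}|V(0)-\ell|^2\le Cr^{2+2\eps}\quad\hbox{for all }r>0,
\end{equation}
and that $\partial_\nu\ell=0$ if $x_0\in\Gamma$. Campanato's characterization of H\"older spaces then gives $\|\nabla V(0)\|_{C^\eps}\le C$ and $\nabla V(0,x_0)=\nabla\ell$. The lemma follows by undoing the scaling and composing with $X(t_0)$.

Let $D=\dist(x_0,\Gamma)$. If $D\ge1$, the claim is Proposition \ref{point}, centered at $x_0$, with $m_+=m_-=m(x_0)$.

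Suppose that $D<1$. Place the origin at a point of $\Gamma$ nearest to $x_0$ and use the frame of (P2), oriented so that $x_0=De_d$. We flatten the interface by the change of variables
$$
a=\Psi(x)=(x',x_d-\psi(x')).
$$
The map $\Psi$ is bi-Lipschitz, preserves volume and fixes $x_0$. It satisfies
$$
|\nabla\Psi-\mathrm{Id}|\le C|x'|^\eps,\qquad|\Psi(x)-x|\le C|x-x_0|^{1+\eps}.
$$
So it suffices to prove the claim in the variable $a$, and we keep the notation $V,m,K$. Now $m$ is $C^\eps$ in each half of $B_2$, and \eqref{kern} becomes
\begin{equation}\label{kern2}
K=m(a)m(b)k\,\Bigl(1+O\bigl((|a'|+|b'|+|t|^{1/\alpha})^\eps\bigr)\Bigr).
\end{equation}
Thus \eqref{close} holds, with $m_\pm$ the two traces of $m$ at the origin. Their ratio belongs to $\cR$. Proposition \ref{point} gives an affine function $\ell_0$ with
\begin{equation}\label{bdry}
\partial_d\ell_0=0,\qquad|\nabla\ell_0|\le C,\qquad N_r(V-\ell_0)\le Cr^{1+\eps}\ \hbox{ for all }r>0.
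\end{equation}
This proves the claim when $D=0$.

When $0<D<1$, we consider
$$
W(t,a)=D^{-1-\eps}(V-\ell_0)(D^\alpha t,x_0+Da),\qquad t\in I_1.
$$
By \eqref{bdry}, $N_R(W)\le CR^{1+\eps}$ for $R\ge1$. The coefficients of its equation satisfy \eqref{close} with the constant weight $m(x_0)$, since $B_D(x_0)$ lies in the upper half of $B_2$.

To estimate the source, let $K_1$ be the two-phase kernel built from the value $m(x_0)$ on $\{a_d>0\}$ and the value $m_-$ on $\{a_d<0\}$. Then $A_{K_1}\ell_0=0$, because $\partial_d\ell_0=0$. We have $|a'|\le|a-x_0|$ everywhere, and $|a|\le2|a-x_0|$ on the lower half-space. Hence \eqref{kern2} gives
$$
|K-K_1|\le C(r+|a-x_0|+|b-x_0|)^\eps k\quad\hbox{for }t\in I_r.
$$
By \eqref{affine}, centered at $x_0$, the source $F$ in the equation for $W$ satisfies $N_r^*(F)\le Cr^{1+\eps}$ for $r\le1$. A second use of Proposition \ref{point} yields an affine function $\ell_1$ with $|\nabla\ell_1|\le C$ and $N_r(W-\ell_1)\le Cr^{1+\eps}$ for all $r>0$. Then \eqref{camp} holds with
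$$
\ell(a)=\ell_0(a)+D^{1+\eps}\ell_1\bigl((a-x_0)/D\bigr).
$$
This completes the proof of Lemma \ref{cruc}.\qed

\subsection*{Step 5: Iterative scheme and uniform estimates}
We start from $U^0=0$ and $X^0=\id$. Given $X^n$, we solve
$$
\rho_0\partial_tU^{n+1}+A_{K_{X^n}}U^{n+1}=0,\qquad U^{n+1}(0)=u_0,
$$
and set $X^{n+1}(t)=\id+\int_0^tU^{n+1}\diff s$.

Assume that $X^n$ satisfies \eqref{H}. Proposition \ref{cauchy} and Lemma \ref{cruc} give, for $t\le1$,
\begin{equation}\label{short}
\|\nabla U^{n+1}(t)\|_\infty+t^{\eps/\alpha}[\nabla U^{n+1}(t)]_{C^\eps}\le Ct^{\vartheta-1}\|u_0\|_{q_1}.
\end{equation}
If $u_0\in L^p$, they also give, for $t\ge1$,
\begin{equation}\label{long}
\|\nabla U^{n+1}(t)\|_{C^\eps}\le Ct^{-\frac d{\alpha p}}\|u_0\|_p.
\end{equation}
Recall that $\vartheta>\eps/\alpha$. For $s,t\le T\le1$, integrating \eqref{short} yields
\begin{align*}
\|\nabla X^{n+1}(t)-\mathrm{Id}\|_{C^\eps}&\le CT^{\vartheta-\eps/\alpha}\|u_0\|_{q_1},\\
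\|\nabla X^{n+1}(t)-\nabla X^{n+1}(s)\|_\infty&\le CT^{\vartheta-\eps/\alpha}\|u_0\|_{q_1}\,|t-s|^{\eps/\alpha}.
\end{align*}
So $X^{n+1}$ satisfies \eqref{H} if $T$ is small, independently of $n$.

If $p<d/\alpha$, the bound \eqref{long} is integrable at infinity. The last two estimates then hold for all $s,t\ge0$, with $T^{\vartheta-\eps/\alpha}\|u_0\|_{q_1}$ replaced by $\|u_0\|_{q_1}+\|u_0\|_p$. Since $p<q_1<q$, interpolation shows that this quantity is as small as we wish under \eqref{small}, provided $\eta$ is small. In that case \eqref{H} holds on $\R_+$ for all $n$.

\subsection*{Step 6: Convergence and existence}
Let $X$ and $\bar X$ be two uniformly bi-Lipschitz flows. Let $U$ and $\bar U$ solve the corresponding linear equations, with the same initial data. The difference $W=\bar U-U$ satisfies
$$
\rho_0\partial_tW+A_{K_{\bar X}}W=A_{K_X-K_{\bar X}}U.
$$
With $Z=\bar X-X$, we have
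$$
|K_X-K_{\bar X}|\le C\,\frac{|Z(a)-Z(b)|}{|a-b|}\,k.
$$
Therefore $|\langle A_{K_X-K_{\bar X}}U,W\rangle|\le C\|\nabla U\|_\infty[Z][W]$. The energy identity and Young's inequality give
\begin{equation}\label{stab}
\sup_{s\le t}\|W(s)\|_2^2+\int_0^t[W]^2\diff s\le C\int_0^t\|\nabla U(s)\|_\infty^2\Bigl(s\int_0^s[\partial_tZ]^2\diff s'\Bigr)\diff s.
\end{equation}
Here we used $Z(0)=0$ and the Cauchy--Schwarz inequality in time.

Let $E_n(t)$ be the left-hand side of \eqref{stab} for $W=U^{n+1}-U^n$. We apply \eqref{stab} with $X=X^{n-1}$ and $\bar X=X^n$, so that $\partial_tZ=U^n-U^{n-1}$. By \eqref{short} and \eqref{long},
$$
E_n(t)\le\int_0^tb(s)E_{n-1}(s)\diff s,\qquad b(s)=C(s^{2\vartheta-1}+s).
$$
Since $\vartheta>0$, the function $b$ is locally integrable, and
$$
E_n(t)\le\frac{E_0(t)}{n!}\Bigl(\int_0^tb\Bigr)^n.
$$
Thus $U^n$ converges to some $U$ in $\cC_tL^2\cap L^2_tH^{\alpha/2}$ on every bounded subinterval of the interval found in Step 5.

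By the uniform bounds, $X^n$ converges locally in $C^1$ to $X=\id+\int_0^tU\diff s$, and $X$ satisfies \eqref{H}. The kernels $K_{X^n}/k$ converge boundedly and pointwise, so $(X,U)$ solves \eqref{lag}. We can now apply Lemma \ref{cruc} to $U$ itself. This gives \eqref{short} and \eqref{long} for $U$, and the vanishing of the normal derivative.

\subsection*{Step 7: Uniqueness}
Let $(X,U)$ be the solution just constructed, and let $(\bar X,\bar U)$ be any solution in the class of Lemma \ref{equiv} with the same data. Estimate \eqref{stab} only requires $\bar X$ to be uniformly bi-Lipschitz, and now $\partial_tZ=W$. The function $s\|\nabla U(s)\|_\infty^2$ is locally integrable, so Gronwall's lemma gives $W=0$. Theorems \ref{main} and \ref{main-intro} are proved.\qed

\section{General bounded densities}\label{sec-ill}

We prove Theorem \ref{ill}. Each change of scale around the origin multiplies the slope of the velocity by a fixed factor larger than one, and the deformation by the flow is too weak to prevent this.

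\subsection*{Step 1: A corrector}
Let $\sigma(a)=a_1a_2/|a|^2$ and $K_\sigma=(\sigma(a)+\sigma(b))k$. For $\xi\in\R^d$ put
$$
w_\xi(a)=-\frac\alpha{d+2}\,\xi\cdot\nabla\bigl(a_1a_2\log|a|\bigr),\qquad\mathsf M\xi=(\xi_2,\xi_1,0,\dots,0).
$$
For $0<\theta<1$ we have
\begin{equation}\label{wscale}
\theta^{-1}w_\xi(\theta a)=w_\xi(a)+L\,\mathsf M\xi\cdot a,\qquad L=\frac\alpha{d+2}\log\frac1\theta\cdotp
\end{equation}
We claim that
\begin{equation}\label{corr}
A_kw_\xi+A_{K_\sigma}(\xi\cdot a)=0.
\end{equation}
The symbol of $A_k$ is $c|\omega|^\alpha$ for some $c>0$. The second term in \eqref{corr} is the convolution of $\sigma$ with $\pv\,(\xi\cdot h)k(h)$. The Fourier transform of this kernel is $-i\xi\cdot\nabla_\omega(c|\omega|^\alpha)=-ic\alpha(\xi\cdot\omega)|\omega|^{\alpha-2}$. Since $\Delta(a_1a_2\log|a|)=(d+2)\sigma$, we also have $\widehat w_\xi=i\alpha(\xi\cdot\omega)|\omega|^{-2}\widehat\sigma$ for $\omega\ne0$. So the left-hand side of \eqref{corr} is a polynomial. By \eqref{wscale} it is homogeneous of degree $1-\alpha<0$, hence it vanishes.

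\subsection*{Step 2: Rescaling}
Fix $0<\eps<\alpha-1$, and write $\|V\|=\sup_{R\ge1}R^{-1-\eps}N_R(V)$ for functions on $I_1\times\R^d$. Let $C_0$ be the constant in Proposition \ref{point} for $\cR=\emptyset$ and $\Lambda=4$. Choose $\theta\in(0,1)$ with $C_0\theta^\eps\le\frac14$. From now on constants may depend on $\theta$, but not on $\delta$, $\zeta$ or $u_0$. We take $\delta$ small in terms of these constants.

Suppose that a Lipschitz solution exists. Let $U$ be the first component of its Lagrangian velocity. The equation for $U$ is linear once $X$ is given, so we may multiply $U$ by a constant and assume that
$$
\nabla U(0,0)=e:=\tfrac1{\sqrt2}(1,1,0,\dots,0).
$$
Let $t_0>0$ be so small that $\int_0^{t_0}\|\nabla u\|_\infty\diff t\le\delta^2$. It will be decreased twice more, depending on $\delta$, $\zeta$ and $u_0$. For $j\geq0$ set $\lambda_j=\theta^jt_0^{1/\alpha}$ and
$$
U_j(t,a)=\lambda_j^{-1}U(t_0+\lambda_j^\alpha t,\lambda_ja),\qquad t\in[-1,0].
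$$
Then $U_j$ solves \eqref{lin} with $F=0$ and
$$
m_j(a)=1+\delta\zeta(\lambda_ja)\sigma(a),\qquad K_j=m_j(a)m_j(b)k\,(1+O(\delta^2)).
$$
For small $\delta$, condition \eqref{close} holds with $m_0=1$, $\Lambda=4$ and $r_*=\theta$.

Let $p_\xi=\xi\cdot a+\delta w_\xi$. We have $K_j=k+\delta K_\sigma+K'+K''$, where $|K'|\le C\delta^2k$ and $|K''|\le C\delta k$. The kernel $K''$ vanishes when $\zeta(\lambda_ja)=\zeta(\lambda_jb)=1$. By \eqref{corr},
$$
A_{K_j}p_\xi=\delta^2A_{K_\sigma}w_\xi+A_{K'}p_\xi+A_{K''}p_\xi.
$$
The function $w_\xi$ belongs to $H^1_{loc}$ and grows like $|a|\log|a|$. Arguing as for \eqref{affine}, we bound the first two terms in $N_1^*$ by $C\delta^2|\xi|$. The third is $o(1)|\xi|$ as $t_0\to0$, uniformly in $j$. Hence, for small $t_0$,
\begin{equation}\label{source}
\sup_{\theta\le r\le1}r^{-1-\eps}N_r^*(A_{K_j}p_\xi)\le C\delta^2|\xi|.
\end{equation}

\subsection*{Step 3: Growth of the slope}
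We construct constants $c_j$, vectors $\xi_j$ and functions $V_j$ such that
$$
U_j=c_j+p_{\xi_j}+V_j,
$$
and we write $E_j=\|V_j\|$.

We begin with $c_0=U_0(-1,0)$ and $\xi_0=e$. Let $V=U_0-c_0-e\cdot a$. Since $u_0$ is smooth, $|V(-1,a)|\le\delta|a|^{1+\eps}$ if $t_0$ is small. By \eqref{affine}, the source in the equation for $V$ satisfies $N_R^*(F)\le C\delta R$. The quantity
$$
y(t)=\sup_{R\ge1}\frac1{R^{2+2\eps}|B_R|}\int_{B_R}|V(t)|^2
$$
is bounded, because $U\in\cC_tL^2$. Using \eqref{locen} at all scales $R\ge1$, we get $y(t)\le C\delta^2+C\int_{-1}^ty\diff s$. So $\|V\|\le C\delta$ by Gronwall's lemma, and $E_0\le C\delta$.

Suppose that $c_j$, $\xi_j$ and $V_j$ have been defined. We apply Proposition \ref{point} to $V_j$, with $r_*=\theta$. By \eqref{source} we may take $M=E_j+C\delta^2|\xi_j|$. We obtain an affine function $\ell$ with
$$
|\nabla\ell|\le C_0M\andf\|\theta^{-1}(V_j-\ell)(\theta^\alpha\cdot,\theta\,\cdot)\|\le C_0\theta^\eps M\le\tfrac14M.
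$$
In view of \eqref{wscale}, the decomposition holds at rank $j+1$ with a suitable $c_{j+1}$ and
\begin{align*}
\xi_{j+1}&=\xi_j+\delta L\,\mathsf M\xi_j+\nabla\ell,\\
V_{j+1}&=\theta^{-1}(V_j-\ell)(\theta^\alpha\cdot,\theta\,\cdot)-\delta w_{\xi_{j+1}-\xi_j}.
\end{align*}
Note that $\|w_\xi\|\le C|\xi|$. For small $\delta$ we thus have, with a constant $C_1\ge d$,
\begin{gather*}
E_0\le C_1\delta,\qquad E_{j+1}\le\tfrac12E_j+C_1\delta^2|\xi_j|,\\
|\xi_{j+1}-\xi_j-\delta L\,\mathsf M\xi_j|\le C_1(E_j+\delta^2|\xi_j|).
\end{gather*}

Put $s_j=\xi_j\cdot e$, $n_j=|\xi_j-s_je|$ and $G_j=s_j-n_j-4C_1E_j$. The matrix $\mathrm{Id}+\delta L\mathsf M$ multiplies $e$ by $1+\delta L$, and it has norm at most $1$ on $e^\perp$. The inequalities above therefore give
$$
G_{j+1}\ge G_j+\delta Ls_j-(2C_1+4C_1^2)\delta^2|\xi_j|.
$$
If $G_j>0$, then $|\xi_j|\le2s_j$ and $s_j\ge G_j$. For small $\delta$ it follows that $G_{j+1}\ge(1+\delta L/2)G_j$. Since $G_0\ge\frac12$, we conclude that $|\xi_j|\to\infty$, and that $E_j\le|\xi_j|/(4d)$ for all $j$.

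The quadratic mean of $\xi_j\cdot a$ over $B_1$ is $|\xi_j|/\sqrt{d+2}$. Hence the distance in $L^2(B_1)$ from $U_j(0)$ to the constants is at least $c|\xi_j|$, and it tends to infinity. This distance would stay bounded if $U(t_0)$ were Lipschitz. So $U(t_0)$ fails to be Lipschitz for every small $t_0>0$, which contradicts $\nabla U\in L^1(0,T;L^\infty)$.\qed

\appendix
\section{Proofs of Corollary \ref{coro1}, Proposition \ref{cauchy} and Lemmas \ref{cacc} and \ref{equiv}}

\begin{proof}[Proof of Corollary \ref{coro1}]
Along trajectories in the interface, the derivative of $\log\det\nabla X$ is $\div u$, and the derivative of $\log J$ is $\div u-\nu\cdot\partial_\nu u$. These agree by \eqref{interface}. So $J=\det\nabla X$ on $\Gamma_0$, which proves the first statement.

The decay of $u$ is given by Proposition \ref{cauchy}. Together with \eqref{long}, it shows that $U\in L^1(\R_+;C^{1,\eps})$. Hence $X(t)-\id$ converges in $C^{1,\eps}$ to a limit $X_\infty-\id$, which satisfies the first bound in \eqref{H}. Then $\rho(t)$ converges boundedly and almost everywhere to $(\rho_0/\det\nabla X_\infty)\circ X_\infty^{-1}$.
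\end{proof}

\begin{proof}[Proof of Proposition \ref{cauchy}]
Existence, uniqueness and the energy identity follow from the theorem of J.-L.~Lions on coercive forms \cite[Chapter 3]{LM}, with pivot space $L^2(m\diff a)$. Testing with $(\pm V-\|V_0\|_\infty)^+$ shows that the evolution is a contraction in $L^\infty$. The adjoint evolution in $L^2(m\diff a)$ is of the same type, so the evolution is also a contraction in $L^1(m\diff a)$.

The energy identity and the Nash inequality $\|f\|_2^{2+2\alpha/d}\le C[f]^2\|f\|_1^{2\alpha/d}$ now give $\|V(t)\|_2\le Ct^{-d/(2\alpha)}\|V_0\|_1$. By duality the same bound holds from $L^2$ to $L^\infty$. Composing the two bounds settles the case $p=1$, and interpolation with $p=\infty$ gives the other cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cacc}]
Testing the equation with $\chi^2V$ gives
\begin{multline*}
\frac12\frac d{dt}\int m\chi^2V^2+\langle A_K(\chi V),\chi V\rangle\\=\frac12\iint V(a)V(b)(\chi(a)-\chi(b))^2K\diff a\diff b+\langle F,\chi^2V\rangle.
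\end{multline*}
The double integral is at most $C\int_{B_2}V^2+C\mathcal T\int_{B_2}|V|$. The last term is at most $CN_2^*(F)([\chi V]+\|\chi V\|_2)$. This proves \eqref{locen}.

Take $\chi=1$ on $B_{3/2}$ and multiply \eqref{locen} by a cut-off in time. On the interval $(-\frac32,0]$ we obtain the bound $CM$ for $\chi V$ in $L^\infty_tL^2\cap L^2_tH^{\alpha/2}$. This gives \eqref{cacc1}, and also the part of \eqref{cacc2} concerning translations in space.

For translations in time, let
$$
H=\|\chi V\|_{H^{\alpha/2}}+\|V\|_{L^2(B_2)}+\mathcal T+N_2^*(F).
$$
Its norm in $L^2(-\frac32,0)$ is at most $CM$. For $\varphi$ supported in $B_{5/4}$, the equation gives
$$
\Bigl|\int m\,(V(t)-V(t-\tau))\varphi\Bigr|\le C\|\varphi\|_{H^{\alpha/2}}\int_{t-\tau}^tH\diff s.
$$
Choose $\varphi=\chi_1^2(V(t)-V(t-\tau))$, where $\chi_1\in C_c^\infty(B_{5/4})$ equals $1$ on $B_1$. Then $\|\varphi\|_{H^{\alpha/2}}\le C(H(t)+H(t-\tau))$. Integrating over $t\in I_1$ yields the bound $C\tau M^2$, as required.
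\end{proof}

\begin{proof}[Proof of Lemma \ref{equiv}]
A Lipschitz solution satisfies $u\in L^1(0,T;W^{1,\infty})$, because $\|u\|_\infty\le C(\|u\|_2+\|\nabla u\|_\infty)$. Its flow is therefore uniformly bi-Lipschitz. The only bounded solution of the continuity equation is the image of $\rho_0\diff a$ under $X(t)$.

By mollification, the momentum equation may be tested with any compactly supported $\chi$ such that $\nabla\chi\in L^\infty$ and $\partial_t\chi\in L^1_tL^\infty$. For a test function $\varphi$, take $\chi(t,X(t,a))=\varphi(t,a)$. Then $(\partial_t\chi+u\cdot\nabla\chi)\circ X=\partial_t\varphi$ almost everywhere, and the change of variables $x=X(t,a)$ gives the weak form of \eqref{lag}.

Bi-Lipschitz maps preserve $L^2$, $H^{\alpha/2}$ and the Lipschitz class, and the continuity of $U$ in time follows from the equation. The converse is obtained by the same change of variables, starting from a smooth $\chi$.
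\end{proof}

\end{document}
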